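\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NS}{\mathfrak{ns}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ocfin}{\mathcal{O}_c^{\mathrm{fin}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
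\DeclareMathOperator{\re}{Re}

\title[$C_1$-cofinite $N=1$ super Virasoro modules]{$C_1$-cofinite $N=1$ super Virasoro modules and growth of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69, 17B68}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Creutzig, McRae, Orosz Hunziker, and Yang that, at every central charge $c$, the $C_1$-cofinite modules for the universal $N=1$ super Virasoro vertex operator superalgebra $\mathcal{S}(c,0)$ are precisely the finite-length modules with no Verma composition factors. The proof compares the growth of the character of a module with that of $\mathcal{S}(c,0)$. It uses the Kac determinant formula, but neither the embedding diagrams of Verma modules nor the classification of their submodules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a vertex operator (super)algebra (VOA) that is not rational, the $C_1$-cofinite modules introduced by Nahm \cite{Na} are the natural setting for the fusion products of conformal field theory. Huang has shown that the $C_1$-cofinite modules for any vertex operator algebra form a braided monoidal category \cite{Hu}. Whether this category is closed under submodules and contragredients is a separate question, which has been settled one family at a time; see for example \cite{CJORY, CMOY, ALY}. The answer matters also for rigidity, which McRae has recently deduced from closure under contragredients for simple self-contragredient VOAs \cite{Mc}.

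This paper concerns the universal $N=1$ super Virasoro VOA $\cS(c,0)$. We give a simpler proof of the main result of Creutzig, McRae, Orosz Hunziker, and Yang \cite[Theorem 1.2]{CMOY}:

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $c\in\CC$. A grading-restricted generalized $\cS(c,0)$-module is $C_1$-cofinite if and only if it has finite length and none of its composition factors is isomorphic to a Verma module or to the parity reversal of one.
\end{theorem}

The only earlier proof we know is that of \cite{CMOY}, which is modeled on the Virasoro case \cite{CJORY}. It starts from the structure theory of Verma modules \cite{As, IK}: their embedding diagrams, and the fact that all their submodules are generated by singular vectors. It then filters a $C_1$-cofinite module with highest-weight quotients and shows that $C_1$-cofiniteness passes down the filtration. This last step is a computation with descendants of singular vectors, in two cases according to whether a submodule of a Verma module has one or two generators.

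We replace both the structure theory and this computation with a count. Let $\rho(W)$ be the lower limit of $\ch[W](x)/\ch[\cS(c,0)](x)$ as $x\to1^-$. Then $\rho$ is superadditive along filtrations, and:
\begin{enumerate}
\item $\rho(W)\leq\dim W/C_1(W)$ if $W$ is $C_1$-cofinite.
\item $\rho(W)=\infty$ if $W$ is a Verma module.
\item $\rho(W)\geq1$ if $W$ is simple and its lowest conformal weight has large real part.
\end{enumerate}
By (1) and (2), a $C_1$-cofinite module has no Verma subquotients, and by (1) and (3), it has finite length. Properties (1) and (2) are immediate from the Poincar\'e--Birkhoff--Witt (PBW) theorem. If one grants the structure theory, as \cite{CMOY} does, then these two alone give the hard direction of Theorem \ref{intro:main} in a few lines (Remark \ref{rem:short}). We prove (3) directly from the Kac determinant formula, so that the structure theory is not needed at all.

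Several of the ingredients are classical. The number $\rho(W)$ is a version of the quantum dimension studied in \cite{DJX}, and bounding length by a growth multiplicity is Bernstein's method for holonomic $D$-modules \cite{Be}. Lemma \ref{lem:monic} and the idea of its proof are due to Fuchs for the Virasoro algebra and to Astashkevich in the super case \cite{As}. Lemma \ref{lem:C1} is standard and also appears in \cite{CMOY}. We include proofs of both. The device of following the quotient by a singular vector along a curve $h=h_{r,s}(t)$ goes back to Feigin and Fuchs \cite{FF} (see also \cite{As, IK}), and for $r=s=1$ it gives the vacuum determinant computed by Gorelik and Kac \cite{GK}. Our contribution is the observation that Theorem \ref{intro:main} needs only the behavior at $x=1$ of a single character inequality obtained in this way.

\section{Preliminaries}

In this section, we fix notation, state the determinant formula, and prove two elementary lemmas.

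\subsection{The \texorpdfstring{$N=1$}{N=1} super Virasoro algebra and its Verma modules}

The Lie superalgebra $\NS$ has a basis consisting of even elements $L_n$ for $n\in\ZZ$, odd elements $G_j$ for $j\in\frac12+\ZZ$, and an even central element $\underline{c}$, with superbrackets
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{m^3-m}{12}\delta_{m+n,0}\,\underline{c},\qquad
[G_j,L_n]=\left(j-\tfrac n2\right)G_{j+n},\\
[G_i,G_j]=2L_{i+j}+\tfrac13\left(i^2-\tfrac14\right)\delta_{i+j,0}\,\underline{c}.
\end{gather*}
Let $\NS^{+}$ and $\NS^-$ be the spans of the modes of positive and negative index, and let $\NS^{\geq0}=\NS^+\oplus\CC L_0\oplus\CC\underline{c}$. We set
\[
Q=G_{-\frac12},\qquad \fm=\bigoplus_{n\geq2}\CC L_{-n}\oplus\bigoplus_{j\geq\frac32}\CC G_{-j}.
\]
Then $\fm$ is an ideal of $\NS^-$, and $Q^2=L_{-1}$ in the enveloping algebra $\cU(\NS^-)$.

Let $M(c,h)$ be the Verma module of central charge $c$ generated by an even highest-weight vector $v$ of conformal weight $h$, and let $L(c,h)$ be its simple quotient. By the PBW theorem, $M(c,h)$ is a free $\cU(\fm)$-module with basis $v,Qv,Q^2v,\ldots$. We say that a vector of conformal weight $h+\frac d2$ has \textit{degree} $d$, and we denote degree $d$ subspaces by a subscript $d$. Put $P(d)=\dim M(c,h)_d$, so $P(d)=0$ for $d<0$. The series
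\[
\cP(x)=\sum_{d\geq0}P(d)x^d=\prod_{n\geq1}\frac{1+x^{2n-1}}{1-x^{2n}}
\]
converges for $0<x<1$, and the corresponding series for $\cU(\fm)$ is $(1-x)\cP(x)$.

A bilinear form on an $\NS$-module is \textit{contravariant} if $L_n$ is adjoint to $L_n^*=L_{-n}$ and $G_j$ is adjoint to $G_j^*=G_{-j}$ for all $n,j$. The contravariant forms on $M(c,h)$ are the multiples of the \textit{Shapovalov form}, normalized by $\langle v,v\rangle=1$. This form is symmetric, different degrees are orthogonal, and its radical is the kernel of $M(c,h)\to L(c,h)$. For $t\in\CC^\times$ and $a,b\in\ZZ$, set
\begin{equation}\label{eqn:ch}
c(t)=\frac{15}{2}-3(t+t^{-1}),\qquad h_{a,b}(t)=\frac{(at-b)^2-(t-1)^2}{8t},
\end{equation}
and let $I=\{(a,b)\in\ZZ_{\geq1}^2\mid a-b\in2\ZZ\}$. The Kac determinant formula for $\NS$ is:

\begin{theorem}[{\cite[Equation (6.2)]{KWak}}; see also \cite{MR}]\label{thm:Kac}
The determinant of the Shapovalov form in a PBW basis of $M(c(t),h)_d$ is a non-zero constant, independent of $t$ and $h$, times
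\[
\prod_{(a,b)\in I}\big(h-h_{a,b}(t)\big)^{P(d-ab)}.
\]
\end{theorem}

A \textit{singular vector} is a non-zero homogeneous vector annihilated by $\NS^+$.

\begin{lemma}\label{lem:monic}
Let $w\in M(c,h)$ be a singular vector of degree $N$.
\begin{enumerate}
\item After rescaling, $w=Q^Nv+\sum_{k<N}u_kQ^kv$ with $u_k\in\cU(\fm)$. We then call $w$ \emph{monic}. In particular, a singular vector of degree $N$ is unique up to scale.
\item Up to parity, the submodule $\cU(\NS^-)w$ is isomorphic to $M(c,h+\frac N2)$, and
\begin{equation}\label{eqn:division}
M(c,h)=\cU(\NS^-)w\oplus\bigoplus_{k=0}^{N-1}\cU(\fm)Q^kv.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=\sum_{k\leq K}u_kQ^kv$ with $u_k\in\cU(\fm)$ and $u_K\neq0$. For (1), we must show that $u_K$ is a scalar. If it is not, then its leading PBW symbol $\sigma$, in the supersymmetric algebra of $\fm$, involves some basis element $Y=L_{-n}$ or $G_{-j}$ of $\fm$. Let $X=L_{n-1}$ or $G_{j-1}$ accordingly. Then $X\in\NS^+$ and $[X,Y]=\kappa Q^2$ with $\kappa\neq0$, while the bracket of $X$ with any other basis element of $\fm$ lies in $\fm+\CC Q+\NS^{\geq0}$. Commuting $X$ to the right therefore gives
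\[
Xu_k\in u_k'Q^2+\cU(\fm)\big(\CC+\CC Q+\NS^{\geq0}\big),\qquad u_k'\in\cU(\fm),
\]
where $u_K'$ has leading symbol $\kappa\,\partial\sigma/\partial Y\neq0$. Also $\NS^{\geq0}Q^kv\subset\sum_{i\leq k}\CC Q^iv$, because $\CC L_{-1}+\CC Q+\NS^{\geq0}$ is a subalgebra. So the coefficient of $Q^{K+2}v$ in $Xw$ is $u_K'\neq0$, contradicting $Xw=0$.

For (2), take $w$ monic. Since $[Q,\fm]\subset\fm$, we have $Q^iw\in Q^{N+i}v+\sum_{k<N+i}\cU(\fm)Q^kv$ for all $i\geq0$. Thus $v,Qv,\ldots,Q^{N-1}v,w,Qw,Q^2w,\ldots$ is another $\cU(\fm)$-basis of $M(c,h)$, and both assertions follow.
\end{proof}

\subsection{The vertex operator superalgebra \texorpdfstring{$\cS(c,0)$}{S(c,0)} and its modules}

The quotient $\cS(c,0)=M(c,0)/\cU(\NS^-)Qv=\cU(\fm)\vac$ is a vertex operator superalgebra \cite{KWan}. It is generated by $\omega=L_{-2}\vac$ and $\tau=G_{-\frac32}\vac$, whose modes are $\omega_k=L_{k-1}$ and $\tau_k=G_{k-\frac12}$.

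By a \textit{module} we mean a grading-restricted generalized $\cS(c,0)$-module. Thus a module is a $\ZZ/2\ZZ$-graded $\NS$-module of central charge $c$ which is a direct sum of finite-dimensional generalized $L_0$-eigenspaces $W_{[h]}$, with $W_{[h]}=0$ for $\re h$ sufficiently negative. Submodules are $\ZZ/2\ZZ$-graded and homomorphisms are even.

A non-zero module contains a parity-homogeneous $L_0$-eigenvector whose weight is lowest in its coset modulo $\frac12\ZZ$, and such a vector is annihilated by $\NS^+$. So up to parity, every non-zero module has some $L(c,h)$ as a subquotient, and every simple module is some $L(c,h)$.

For a module $W$, let $C_1(W)$ be the span of all $u_{-1}w$ with $w\in W$ and $u\in\cS(c,0)$ of positive weight. One calls $W$ \textit{$C_1$-cofinite} if $\dim W/C_1(W)<\infty$.

\begin{lemma}\label{lem:C1}
For any module $W$, we have $C_1(W)=\fm W$.
\end{lemma}

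\begin{proof}
The modes $a_{-k}=(a_{-k}\vac)_{-1}$ for $a\in\{\omega,\tau\}$ and $k\geq1$ span $\fm$, so $\fm W\subset C_1(W)$. Conversely, the positive weight part of $\cS(c,0)$ is spanned by the vectors $a_{-k}u$ with $u$ homogeneous. We show by induction on the weight of $u$ that $(a_{-k}u)_{-j}w\in\fm W$ for all $j\geq1$ and $w\in W$. By the Jacobi identity, this vector is a linear combination of the vectors $a_{-k-i}u_{i-j}w$ and $u_{-k-j-i}a_iw$ for $i\geq0$. The former lie in $\fm W$. The latter vanish if $u\in\CC\vac$, and otherwise lie in $\fm W$ by induction.
\end{proof}

\section{\texorpdfstring{$C_1$}{C1}-cofiniteness and finite length for the \texorpdfstring{$N=1$}{N=1} super Virasoro algebra}

In this section, we bound characters of $C_1$-cofinite modules from above and characters of simple modules from below, and then compare the two bounds. Fix $c\in\CC$ and choose $t_0\in\CC^\times$ with $c=c(t_0)$.

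\subsection{Growth of \texorpdfstring{$C_1$}{C1}-cofinite modules}

\begin{defn}
For a module $W$ and $0<x<1$, define elements of $[0,\infty]$ by
\[
\ch[W](x)=\sum_{h\in\CC}(\dim W_{[h]})\,x^{2\re h},\qquad
\rho(W)=\liminf_{x\to1^-}\frac{\ch[W](x)}{(1-x)\cP(x)}.
\]
For $\gamma\in\RR$, also set $W_{\leq\gamma}=\bigoplus_{\re h\leq\gamma}W_{[h]}$.
\end{defn}

Parity reversal does not change $\rho$. If $W_0\subset W_1\subset\cdots\subset W_\ell$ are submodules of $W$ and $X_i$ is a subquotient of $W_i/W_{i-1}$, then $\sum_i\ch[X_i]\leq\ch[W]$, so
\begin{equation}\label{eqn:superadd}
\rho(X_1)+\cdots+\rho(X_\ell)\leq\rho(W).
\end{equation}
Moreover, $\ch[M(c,h)](x)=x^{2\re h}\cP(x)$, so
\begin{equation}\label{eqn:Verma}
\rho(M(c,h))=\infty.
\end{equation}

\begin{prop}\label{prop:upper}
If $W$ is a $C_1$-cofinite module, then $\rho(W)\leq\dim W/C_1(W)$, and $W_{\leq\gamma}$ is finite dimensional for every $\gamma\in\RR$. In particular, no subquotient of $W$ is a Verma module or the parity reversal of one.
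\end{prop}

\begin{proof}
Choose vectors $w_1,\ldots,w_n$, homogeneous of weights $h_1,\ldots,h_n$, whose images form a basis of $W/C_1(W)=W/\fm W$. The real parts of the weights of $W$ are bounded below, and the modes in $\fm$ raise them by at least $\frac32$, so $W=\sum_i\cU(\fm)w_i$ by induction. Hence $\dim W_{\leq\gamma}<\infty$ and
\[
\ch[W](x)\leq\big(x^{2\re h_1}+\cdots+x^{2\re h_n}\big)(1-x)\cP(x),
\]
which gives $\rho(W)\leq n$. The last assertion follows from \eqref{eqn:superadd} and \eqref{eqn:Verma}.
\end{proof}

\subsection{Growth of simple modules}\label{sec:simple}

Let $\Lambda=\{(a,b)\in\ZZ^2\mid a-b\in2\ZZ,\ at_0=b\}$.

\begin{lemma}\label{lem:inequality}
Suppose $h=h_{r,s}(t_0)$, where $(r,s)\in I$ is chosen with $N=rs$ as small as possible. Then for $0<x<1$,
\begin{equation}\label{eqn:inequality}
\frac{\ch[L(c,h)](x)}{x^{2\re h}\,\cP(x)}\geq
1-x^N-\sum_{\substack{(a,b)\in(r,s)+\Lambda\\ ab>N}}x^{ab}
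+\sum_{\substack{(a,b)\in(r,-s)+\Lambda\\ ab>0}}x^{N+ab}.
\end{equation}
\end{lemma}

\begin{proof}
Identify all Verma modules with $\cU=\cU(\NS^-)$, and let $t$ vary in a small disk about $t_0$. By Theorem \ref{thm:Kac} and the minimality of $N$, the radical of the Shapovalov form on $M(c(t),h_{r,s}(t))$ begins in degree $N$. The non-zero vectors in its degree $N$ part are therefore singular, so by Lemma \ref{lem:monic}(1) this part is spanned by one monic singular vector $w(t)$. As the unique solution of a linear system with holomorphic coefficients, $w(t)$ is holomorphic in $t$ by Cramer's rule.

Let $\langle\cdot,\cdot\rangle_z$ be the Shapovalov form of $M(c(t),h_{r,s}(t)+z)$. By Lemma \ref{lem:monic}(2), $\cU_d$ has a basis consisting of the vectors $uw(t)$, for $u$ in a PBW basis of $\cU_{d-N}$, followed by a fixed basis of the degree $d$ part of $\bigoplus_{k<N}\cU(\fm)Q^k$. Since $\cU w(t)$ lies in the radical when $z=0$, the Gram matrix in this basis has the form
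\[
\begin{pmatrix} zA&zB\\ zB^T&D\end{pmatrix},
\]
with $A,B,D$ polynomial in $z$ and holomorphic in $t$. Write $A_d(t)$ and $D_d(t)$ for $A$ and $D$ at $z=0$. The corank of a holomorphic square matrix at a point is at most the order of vanishing of its determinant there, so
\begin{equation}\label{eqn:rank}
\dim L(c,h)_d=\operatorname{rank}D_d(t_0)\geq P(d)-P(d-N)-\delta_d,\qquad\delta_d:=\ord_{t_0}\det D_d.
\end{equation}

To compute $\delta_d$, divide the Gram determinant by $z^{P(d-N)}$ and set $z=0$. By Theorem \ref{thm:Kac}, up to a nowhere vanishing holomorphic factor,
\begin{equation}\label{eqn:AD}
\det A_d(t)\,\det D_d(t)=\prod_{(a,b)\in I\setminus\{(r,s)\}}\big(h_{r,s}(t)-h_{a,b}(t)\big)^{P(d-ab)}.
\end{equation}
Here $A_d(t)$ is a Gram matrix of the form $\frac{d}{dz}\langle\cdot,\cdot\rangle_z\big|_{z=0}$ on $\cU w(t)$. This form is contravariant. Indeed, differentiate $\langle Xy,y'\rangle_z=\langle y,X^*y'\rangle_z$ at $z=0$, for a mode $X$ and $y,y'\in\cU w(t)$. The terms in which the derivative falls on the action of $X$ or $X^*$ vanish, because $y$ and $y'$ lie in the radical of $\langle\cdot,\cdot\rangle_0$.

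Now $\cU w(t)$ is, up to parity, the Verma module of lowest weight $h_{r,s}(t)+\frac N2=h_{r,-s}(t)$. So $A_d(t)$ is the scalar $A_N(t)$ times the Shapovalov matrix of $M(c(t),h_{r,-s}(t))_{d-N}$. Set $e^\pm_{a,b}=\ord_{t_0}(h_{r,\pm s}-h_{a,b})$ for $(a,b)\in I$. Taking orders in \eqref{eqn:AD} and applying Theorem \ref{thm:Kac} again,
\[
\delta_d+P(d-N)\ord_{t_0}A_N+\sum_{(a,b)\in I}e^-_{a,b}P(d-N-ab)=\sum_{(a,b)\in I\setminus\{(r,s)\}}e^+_{a,b}P(d-ab).
\]
All these orders are finite, since the right side of \eqref{eqn:AD} is not identically zero. We have $e^+_{a,b}=0$ for $ab<N$ by minimality, and $\delta_N=0$ because $w(t_0)$ spans the radical in degree $N$. So the case $d=N$ says that $\ord_{t_0}A_N$ is the sum of the $e^+_{a,b}$ with $ab=N$ and $(a,b)\neq(r,s)$. Cancelling these terms for general $d$ leaves
\begin{equation}\label{eqn:delta}
\delta_d=\sum_{(a,b)\in I,\ ab>N}e^+_{a,b}P(d-ab)-\sum_{(a,b)\in I}e^-_{a,b}P(d-N-ab).
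\end{equation}

Finally, \eqref{eqn:ch} gives
\[
8t\big(h_{r,\pm s}(t)-h_{a,b}(t)\big)=\big((r-a)t-(\pm s-b)\big)\big((r+a)t-(\pm s+b)\big).
\]
Thus each $e^\pm_{a,b}$ in \eqref{eqn:delta} counts how many of the two points $(a,b)$ and $(-a,-b)$ lie in $(r,\pm s)+\Lambda$. Substituting \eqref{eqn:delta} into \eqref{eqn:rank}, multiplying by $x^d$, and summing the resulting absolutely convergent series over $d$ yields \eqref{eqn:inequality}.
\end{proof}

\begin{prop}\label{prop:lower}
There is a real number $\gamma$, depending only on $c$, such that $\rho(L(c,h))\geq1$ whenever $\re h>\gamma$.
\end{prop}

\begin{proof}
If $M(c,h)$ is simple, then $\rho(L(c,h))=\infty$. So by Theorem \ref{thm:Kac}, we need only consider $h=h_{r,s}(t_0)$ with $(r,s)$ and $N$ as in Lemma \ref{lem:inequality}. If $t_0\in\QQ_{<0}$, then $h\leq0$ by \eqref{eqn:ch}, so $\gamma=0$ works. If $t_0\notin\QQ$, then $\Lambda=0$, both sums in \eqref{eqn:inequality} are empty, and $\rho(L(c,h))\geq N\geq1$.

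Now let $t_0\in\QQ_{>0}$, so that $\Lambda=\ZZ(q,p)$ for some $p,q\in\ZZ_{\geq1}$. Write
\[
r=mq+r_0,\qquad s=np+s_0,\qquad 0\leq r_0<q,\quad0\leq s_0<p.
\]
The exponents in the two sums of \eqref{eqn:inequality} are the values greater than $N$, for $k\in\ZZ$, of
\[
f(k)=(r+kq)(s+kp)\qquad\text{and}\qquad g(k)=N+(r+kq)(kp-s)=f\big(k-\tfrac sp\big),
\]
respectively. We have $f(k)\leq N$ for $-m-n\leq k\leq0$, with $f(0)=N$, while $g(k)\leq N$ exactly for $-m\leq k\leq n$. So the right side of \eqref{eqn:inequality} is at least
\begin{equation}\label{eqn:theta}
\sum_{k\in\ZZ}\big(x^{g(k)}-x^{f(k)}\big)+(1-x^N)+\sum_{k=-m}^{n}\big(x^{f(k-n)}-x^{g(k)}\big).
\end{equation}
The first sum is $o(1-x)$ as $x\to1^-$, because $g$ is a translate of $f$. Indeed, complete the square and use Poisson summation,
\[
\sum_{k\in\ZZ}e^{-\lambda(k+\alpha)^2}=\sqrt{\pi/\lambda}\,\sum_{j\in\ZZ}e^{-\pi^2j^2/\lambda+2\pi ij\alpha},\qquad\lambda=-pq\log x,\quad\alpha\in\RR.
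\]
The $j=0$ term does not depend on $\alpha$, and the rest is exponentially small as $\lambda\to0^+$.

For the last sum in \eqref{eqn:theta}, note that $g(k)-f(k-n)=qs_0(n-m-2k)-r_0s_0$ and $\sum_{k=-m}^n(n-m-2k)=0$. Thus dividing \eqref{eqn:theta} by $1-x$ and letting $x\to1^-$ gives
\[
\rho(L(c,h))\geq N+\sum_{k=-m}^n\big(g(k)-f(k-n)\big)=rs-(m+n+1)r_0s_0.
\]
If $(m,n)\neq(0,0)$, then at least one of the inequalities $r\geq(m+1)r_0$ and $s\geq(n+1)s_0$ is strict, so the integer on the right is positive. Only the finitely many weights $h_{r,s}(t_0)$ with $r<q$ and $s<p$ remain, and we take $\gamma$ larger than all of them.
\end{proof}

\subsection{The category of \texorpdfstring{$C_1$}{C1}-cofinite modules}

Let $\cC_1(\cS(c,0))$ be the category of $C_1$-cofinite modules. Let $\ocfin$ be the category of finite-length modules with no composition factor isomorphic to a Verma module or to the parity reversal of one.

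\begin{theorem}\label{thm:main}
For every $c\in\CC$, we have $\cC_1(\cS(c,0))=\ocfin$.
\end{theorem}

\begin{proof}
Let $W$ be $C_1$-cofinite, let $\gamma$ be as in Proposition \ref{prop:lower}, and let $W_0\subsetneq W_1\subsetneq\cdots\subsetneq W_\ell$ be any chain of submodules of $W$. Up to parity, each $W_i/W_{i-1}$ has a subquotient $L(c,h_i)$. At most $\dim W_{\leq\gamma}$ of the indices $i$ satisfy $\re h_i\leq\gamma$. By \eqref{eqn:superadd} and Proposition \ref{prop:lower}, at most $\rho(W)$ of them satisfy $\re h_i>\gamma$. So Proposition \ref{prop:upper} gives
\[
\ell\leq\dim W_{\leq\gamma}+\dim W/C_1(W)<\infty.
\]
Thus $W$ has finite length, and it lies in $\ocfin$ by the last assertion of Proposition \ref{prop:upper}.

Conversely, if $L(c,h)$ is not a Verma module, then a non-zero vector of lowest degree $N$ in the kernel of $M(c,h)\to L(c,h)$ is singular. By \eqref{eqn:division}, $L(c,h)/\fm L(c,h)$ is spanned by the images of $v,Qv,\ldots,Q^{N-1}v$. So $L(c,h)$ and its parity reversal are $C_1$-cofinite by Lemma \ref{lem:C1}. Since the functor $W\mapsto W/\fm W$ is right exact, induction on length shows that every module in $\ocfin$ is $C_1$-cofinite.
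\end{proof}

\begin{remark}\label{rem:short}
Subsection \ref{sec:simple} is needed only to avoid the structure theory of \cite{As, IK}, which implies that the quotient of a Verma module by a non-zero submodule has finite length. Granting that fact, one can argue as follows. A $C_1$-cofinite module $W$ is generated by the finite-dimensional space $W_{\leq\gamma}$ for large $\gamma$. Ordering weights by real part and triangularizing $L_0$ gives a complete flag of $\NS^{\geq0}$-stable graded subspaces of $W_{\leq\gamma}$. These generate a finite filtration of $W$ whose non-zero quotients are highest-weight modules. By Proposition \ref{prop:upper}, neither these quotients nor their simple subquotients are Verma modules up to parity, so $W$ lies in $\ocfin$.
\end{remark}

The application to tensor categories now goes as in \cite{CMOY}. It uses the following general criterion, which played no role above and which we do not reprove: if the category of $C_1$-cofinite grading-restricted generalized modules for a vertex operator superalgebra is closed under contragredients, then it has the braided tensor category structure of Huang, Lepowsky, and Zhang \cite{HLZ}. This is \cite[Theorem 1.1]{CMOY}, the superalgebra version of results in \cite{CJORY, CY}.

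\begin{cor}
For every $c\in\CC$, the category $\cC_1(\cS(c,0))$ is closed under submodules, quotients, and contragredients, and hence is a braided tensor category.
\end{cor}

\begin{proof}
Clearly $\ocfin$ is closed under subquotients. Taking contragredients is exact and sends a simple module to a simple module with the same lowest conformal weight, so it also preserves $\ocfin$. Now apply Theorem \ref{thm:main} and the criterion.
\end{proof}

\end{document}
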